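\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

\title{Configuration spaces have hidden symmetries in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The action of $\Sigma_k$ on the rational cohomology of the space of $k$ points in $\R^n$ is known to extend to $\Sigma_{k+1}$. For $k\geq 4$, the action on the space is shown to extend up to homotopy exactly when $k+1$ divides the Whitehead square of $S^n$, except that sufficiency is left open for $k$ odd and $n=15,31,63,127$. In each odd dimension, infinitely many of these spaces are equivalent to spaces with a strict action of $\Sigma_{k+1}$.
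\end{abstract}

\maketitle

\section{Statement and proof}

The symmetric group $\Sigma_k$ acts on the space $\Conf_k(\R^n)$ of $k$ distinct labelled points. Mathieu \cite{Mat}, Gaiffi \cite{Gai}, and Robinson and Whitehouse \cite{RW} found that the action on rational cohomology is the restriction of a `hidden' action of $\Sigma_{k+1}$; all dimensions are treated in \cite{dAG}. For $n$ odd the representations are, up to sign, Whitehouse's lifts of the Eulerian representations \cite{Whi,ER}. The extra letter stands for the point at infinity. When $S^n$ is a group, any one of $k+1$ points can be moved to infinity by a translation, so for $n=1,3$ the hidden action exists on the space itself. This is the description given by Moseley, Proudfoot and Young \cite{MPY} and by Early and Reiner \cite{ER}; see also \cite{Bra}. Budney \cite{Bud} obtains an action in all dimensions on a model for \emph{framed} configurations, where the frames determine which transformation of the sphere to use. For unframed points in the remaining odd dimensions it does not seem to have been known whether the hidden action comes from an action on the space, even up to homotopy. Theorem \ref{main} decides this, apart from odd $k$ in four dimensions. The answer depends on the parity of $k$: for $n$ odd there is an action up to homotopy whenever $k$ is even, while for $k\geq 5$ odd one would have to halve the Whitehead square. Theorem \ref{strict} gives strict actions in every odd dimension.

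Throughout, $n\geq 2$, $k\geq 4$ and $N=k+1$. Let $\Sigma_N$ permute the letters $\{0,1,\dots,k\}$, with $\Sigma_k$ the subgroup fixing $0$. The indices $a,b,c,d$ denote arbitrary letters, and $i,j,l,m$ non-zero ones. Let $C$ be the space of tuples $x=(x_0,\dots,x_k)$ of distinct points of the unit sphere $S^n$. The group $\SO_{n+1}$ acts on the left of $C$, and $\Sigma_N$ on the right by $(x\sigma)_a=x_{\sigma(a)}$. Fix a point $\infty\in S^n$ with stabiliser $\SO_n$, and identify $\Conf_k(\R^n)$ with
$$X=\{x\in C: x_0=\infty\}$$
by stereographic projection. A \emph{hidden action up to homotopy} is a family of maps $f_\sigma:X\to X$, for $\sigma\in\Sigma_N$, such that
$$f_\tau\circ f_\sigma\simeq f_{\sigma\tau}\ \text{ for all }\sigma,\tau,\qquad f_\sigma(x)=x\sigma\ \text{ for }\sigma\in\Sigma_k.$$
It induces a left action of $\Sigma_N$ on any contravariant homotopy functor of $X$. Write $\Pi=\pi_{2n-1}S^n$, and let $w=[\iota_n,\iota_n]\in\Pi$ be the Whitehead square. Recall that $w$ has Hopf invariant $\pm2$ for $n$ even, that $2w=0$ for $n$ odd, and that $w=0$ for $n=3,7$.

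Let $\gamma_{ij}:X\to S^{n-1}$ be the direction from $x_i$ to $x_j$, and $\omega_{ij}$ the pull-back of the orientation class. By Arnold and Cohen \cite{Arn,Coh}, the ring $A=H^*(X;\Z)$ is torsion-free, and is generated by these classes subject to
$$\omega_{ji}=(-1)^n\omega_{ij},\qquad \omega_{ij}^2=0,\qquad \omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0.$$
Put $A^s=H^{s(n-1)}(X;\Z)$, and regard $\omega_{ij}$ as an edge of the complete graph on $\{1,\dots,k\}$. Then $A^2$ is a direct sum, with a summand of rank one for each pair of disjoint edges and a summand of rank two for each triangle. Automorphisms of $A$ are understood to be graded.

In even dimensions the integral cohomology already rules out a hidden action.

\begin{prop}\label{even}
For $n$ even, the action of $\Sigma_k$ on the ring $A$ does not extend to $\Sigma_N$.
\end{prop}

\begin{proof}
Let $x=\sum x_{ij}\omega_{ij}$ and $y=\sum y_{ij}\omega_{ij}$ lie in $A^1\otimes\Q$. The decomposition of $A^2$ shows that $xy=0$ if and only if
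\begin{itemize}
\item $x_{ij}y_{lm}=x_{lm}y_{ij}$ for all disjoint edges $ij$ and $lm$, and
\item on each triangle, the coefficient vectors of $x$ and $y$ are linearly dependent or both have sum zero.
\end{itemize}
Let $\epsilon$ be the graded derivation of $A$ with $\epsilon(\omega_{ij})=1$, and $V$ its kernel on $A^1\otimes\Q$. If $xy=0$ with $x,y$ independent, then $\epsilon(x)y=\epsilon(y)x$, so $x\in V$. Conversely, $V$ is spanned by differences of adjacent edges, and $(\omega_{ij}-\omega_{il})(\omega_{ij}-\omega_{jl})=0$. So every automorphism of $A$ preserves $V$.

Suppose that the action extends. An invariant complement to $V$ must be spanned by $\omega=\sum_{i<j}\omega_{ij}$, which is then fixed by $\Sigma_N$. As a representation of $\Sigma_k$, the space $V$ is the sum of the irreducibles of shapes $(k-1,1)$ and $(k-2,2)$. By the branching rule, it is irreducible of shape $(k-1,2)$ under $\Sigma_N$. A model for this representation is the space $U$ of functions $u_{ab}$ on unordered pairs of letters such that $\sum_b u_{ab}=0$ for all $a$. By Schur's lemma, every $\Sigma_k$-isomorphism $U\to V$ is a multiple of
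$$r_t(u)=\sum_{i<j}\bigl(u_{ij}+t(u_{0i}+u_{0j})\bigr)\omega_{ij}$$
for some $t\in\Q$. Hence some $r_t$ is a $\Sigma_N$-isomorphism.

We claim that $t=0$. Writing $[ab]$ for the indicator function of a pair, put
$$u=[23]+[04]-[24]-[03],\qquad u'=[23]+[04]-[34]-[02].$$
The transposition $(01)$ takes $r_t(u)$ and $r_t(u')$ to $\omega_{23}+\omega_{14}-\omega_{24}-\omega_{13}$ and $\omega_{23}+\omega_{14}-\omega_{34}-\omega_{12}$, whose product is zero. So $r_t(u)r_t(u')=0$. On the edges $12,13,23$ the two factors have coefficients $(0,-t,1-t)$ and $(-t,0,1-t)$, which forces $t=0$ or $t=1/2$. For $k\geq5$, the disjoint edges $13$ and $25$ give $t^2=0$. For $k=4$, the map $r_{1/2}$ kills the non-zero elements of $U$ with $u_{ij}=-(u_{0i}+u_{0j})/2$. This proves the claim.

Now write $\omega_{12}=\omega/\binom k2+r_0(v)$. Then $v_{02}=-\sum_i v_{i2}=(k-1)/\binom k2-1$. The coefficient of $\omega_{12}$ in $(01)\omega_{12}$ is therefore $1/\binom k2+v_{02}=2/(k-1)-1$, which is not an integer.
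\end{proof}

From here until Theorem \ref{main}, $n$ is odd. Let $\Lambda$ be the exterior algebra over $\Z$ on $e_0,\dots,e_k$, and $\partial$ the graded derivation with $\partial e_a=1$. Its kernel $\Lambda_0$ is the exterior algebra on the elements $e_i-e_0$, and is a direct summand of $\Lambda$. There is a ring homomorphism
$$\psi:A\to\Lambda_0,\qquad \psi(\omega_{ij})=(e_i-e_0)(e_j-e_0)=\partial(e_0e_ie_j),$$
which maps $A^1$ isomorphically to $\Lambda_0^2$ and $A^2$ onto $\Lambda_0^4$. Define $\theta_{abc}\in A^1$ by $\psi(\theta_{abc})=\partial(e_ae_be_c)$. Thus $\theta_{0ij}=\omega_{ij}$ and $\theta_{ijl}=\omega_{ij}+\omega_{jl}+\omega_{li}$. The ring $A$ is the symmetric algebra on $A^1$ modulo the squares $\theta_{abc}^2$ and torsion. So $\Sigma_N$ acts on $A$ by permuting the subscripts of the $\theta_{abc}$, and $\psi$ is equivariant. This is the hidden action of \cite{Mat,dAG,ER}.

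\begin{prop}\label{unique}
For $n$ odd, this is the only action of $\Sigma_N$ on the ring $A$ extending that of $\Sigma_k$.
\end{prop}

\begin{proof}
Suppose that $x\in A^1$ has square zero. Then its support contains no two disjoint edges. Also, its coefficients $\alpha,\beta,\gamma$ around an oriented triangle satisfy $\alpha\beta=\beta\gamma=\gamma\alpha$, so if two are non-zero then all three are equal. It follows that the indivisible elements of square zero are the $\pm\theta_{abc}$. An automorphism of $A$ therefore permutes the $3$-element sets of letters.

The linear relations among the $\theta_{abc}$ are the $2$-cycles of the simplex on the letters. So four distinct triples give dependent classes exactly when they bound a tetrahedron. The automorphism thus preserves tetrahedra, and with them the relation of having a common edge. A maximal set of triples with pairwise common edges is either a tetrahedron or the set of all triples containing one edge. Hence the automorphism permutes the edges, preserving adjacency. Since $N\geq5$, the largest sets of pairwise adjacent edges are the stars of vertices, so this permutation comes from $\Sigma_N$. If an automorphism sends each $\theta_{abc}$ to $\pm\theta_{abc}$, the tetrahedral relations make all the signs equal. We conclude that $\mathrm{Aut}(A)=\Sigma_N\times\{\pm1\}$.

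A homomorphism from $\Sigma_N$ to this group which extends the inclusion of $\Sigma_k$ sends $(01)$ to a conjugate of $(12)$. That conjugate commutes with all permutations of $\{2,\dots,k\}$, so it is $(01)$.
\end{proof}

The obstruction to realising this action lies in a non-abelian extension of $A^1$.

\begin{prop}\label{obstruction}
If $n$ is odd and $X$ has a hidden action up to homotopy, then $w\in N\Pi$.
\end{prop}

\begin{proof}
Let $P$ be obtained from $S^n$ by killing the homotopy groups above degree $2n-1$, and let $\Gamma$ be the group $[X,\Omega P]$. Compose $\gamma_{ij}$ with the inclusion $S^{n-1}\to\Omega P$ to get $g_{ij}\in\Gamma$. These elements are permuted by $\Sigma_k$, and $g_{ji}=g_{ij}^{-1}$ because the antipodal map of $S^{n-1}$ has degree $-1$.

The space $X$ is simply connected with free homology, so it has a cell model with cells only in dimensions divisible by $n-1$. Only the $(2n-2)$-skeleton matters for $\Gamma$. The suspensions of the $\gamma_{ij}$ show that the suspension of the $(n-1)$-skeleton is a retract of $\Sigma X$. So the Puppe sequence reduces to a natural exact sequence
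$$0\to A^2\otimes\Pi\to\Gamma\to A^1\to0,$$
in which $g_{ij}$ lies over $\omega_{ij}$. The commutator map $\Omega P\wedge\Omega P\to\Omega P$ has $(2n-3)$-connected source, so it lifts to the cover $K(\Pi,2n-2)$ of $\Omega P$. On the bottom cell it is the Samelson square, which is adjoint to $\pm w$; see \cite[Chapter X]{GW}. Hence the extension is central, and elements lying over $x,y\in A^1$ have commutator $xy\otimes w$.

The hidden action makes $\Sigma_N$ act on this extension, and Proposition \ref{unique} identifies the action on $A$. Let $2^r$ be the largest power of $2$ dividing $N$, and put $\bar\Pi=\Pi/2^r\Pi$. As $2w=0$, it suffices to show that $w$ vanishes in $\bar\Pi$. Dividing by the kernel of $A^2\otimes\Pi\to\Lambda_0^4\otimes\bar\Pi$ gives a $\Sigma_N$-equivariant central extension
$$0\to\Lambda_0^4\otimes\bar\Pi\to\bar\Gamma\to A^1\to0,$$
with commutators $\psi(x)\psi(y)\otimes w$. In $\bar\Gamma$, elements over $\theta_{abc}$ and $\theta_{abd}$ commute, since both images under $\psi$ have the factor $e_b-e_a$.

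We first lift the $\theta_{abc}$ equivariantly. Let $\rho$ be the $3$-cycle $(012)$ and $g=g_{12}$. The elements $g,\rho g,\rho^2g$ all lie over $\theta_{012}$. Since $3$ is invertible on the kernel, there is a unique $h$ over $\theta_{012}$ with $h^3=g\cdot\rho g\cdot\rho^2g$. By uniqueness, $h$ is fixed by $\rho$ and by the permutations of $\{3,\dots,k\}$, and is inverted by $(12)$. So $h_{\sigma(0)\sigma(1)\sigma(2)}=\sigma h$ defines elements $h_{abc}$ over $\theta_{abc}$. They are permuted by $\Sigma_N$, and are inverted on exchanging two subscripts. Set
$$q(e_ae_be_ce_d)=h_{bcd}\,h_{acd}^{-1}\,h_{abd}\,h_{abc}^{-1}.$$
The four factors commute, and their product lies over $0$. This defines a $\Sigma_N$-equivariant homomorphism $q:\Lambda^4\to\Lambda_0^4\otimes\bar\Pi$.

Next we compute $q\partial$. Replacing the $h_{abc}$ by any other alternating family of lifts changes $q$ to $q+u\partial$, for some homomorphism $u$ on $\Lambda^3$, and so does not change $q\partial$. Use the lifts $g_{ij}$ of $\theta_{0ij}$ and $g_{ij}g_{jl}g_{li}$ of $\theta_{ijl}$. For these the value on $e_0e_ie_je_l$ is trivial. Therefore
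$$q\partial(e_0e_1e_2e_3e_4)=(g_{23}g_{34}g_{42})(g_{14}g_{43}g_{31})(g_{12}g_{24}g_{41})(g_{13}g_{32}g_{21}).$$
Only factors on disjoint edges can fail to commute, so the product rearranges as
$$(g_{34}g_{43}g_{12}g_{21})(g_{23}g_{14}g_{41}g_{32})(g_{42}g_{31}g_{24}g_{13}).$$
The first two brackets are trivial and the third is a commutator. Thus
\begin{equation}\label{five}
q\partial(e_0e_1e_2e_3e_4)=\psi(\omega_{13}\omega_{24})\otimes w=\partial(e_0e_1e_2e_3e_4)\otimes w.
\end{equation}

Finally, regard $q$ as taking values in $\Lambda^4\otimes\bar\Pi$. By equivariance there are $\alpha,\beta\in\bar\Pi$ with the following property. For each monomial $\mu$ of degree four, the coefficient of $\mu$ in $q(\mu)$ is $\alpha$, and the coefficient of any monomial obtained by replacing one factor of $\mu$, in place, by a new generator is $\beta$. The coefficient of $e_2e_3e_4$ in the equation $\partial q(e_1e_2e_3e_4)=0$ gives
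$$\alpha+(N-4)\beta=0.$$
The element $\partial(e_0e_1e_2e_3e_4)$ is $e_1e_2e_3e_4$ minus the four monomials obtained by replacing one factor by $e_0$. So the coefficient of $e_1e_2e_3e_4$ in \eqref{five} gives
$$\alpha-4\beta=w.$$
Subtracting, $w=-N\beta=0$ in $\bar\Pi$.
\end{proof}

To construct actions we permute the points, and then move the new zeroth point back to infinity by a transformation of the sphere, as in \cite{Bud,MPY}. Here the transformation has to be chosen, and the choices are made consistent by a self-map of the sphere built from the configuration. This self-map is a version of McDuff's scanning map \cite{McD}. Equivariant self-maps of spheres are used to remove obstructions in a different problem in \cite{AKS}.

For $x\in C$ put $\delta(x)=\frac13\bigl(\sum_{a<b}|x_a-x_b|^{-2}\bigr)^{-1/2}$. The balls of radius $\delta(x)$ about the $x_a$ are disjoint. Choose a smooth function $\chi$ which is $0$ near $0$ and $1$ on $[\frac12,\infty)$. Define $F_x:S^n\to S^n$ to be the antipodal map outside these balls. On the ball about $x_a$, for $v$ a unit vector orthogonal to $x_a$, set
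$$F_x(x_a\cos t+v\sin t)=x_a\cos s+v\sin s,\qquad s=t+\pi\chi(t/\delta(x)).$$
Then $F_x(y)$ is smooth in $(x,y)$, and for $\sigma\in\Sigma_N$ and $g\in\SO_{n+1}$ we have
$$F_x(x_a)=x_a,\qquad F_{x\sigma}=F_x,\qquad F_{gx}=gF_xg^{-1}.$$
Since $n$ is odd, the antipodal map has degree one and $\sin^{n-1}$ has period $\pi$. Integrating the volume form shows that each ball adds one to the degree, so $F_x$ has degree $N+1$.

Let $\phi$ be the endomorphism of $\pi_*S^n$ induced by a map of degree $N+1$. On $\pi_nS^n$ it is multiplication by $N+1$. The same holds on odd torsion, because $S^n$ localised at an odd prime is an $H$-space. If $N$ is odd, $\phi$ is nilpotent on the $2$-primary part of each finite group $\pi_sS^n$, $s>n$. Indeed, the mapping telescope is $S^n[\frac1{N+1}]$, whose homotopy groups have no $2$-torsion.

\begin{prop}\label{construction}
Let $n$ be odd, and suppose that $k$ is even or $n\in\{3,7\}$. Then $X$ has a hidden action up to homotopy in which each $f_\sigma$ is a diffeomorphism commuting with $\SO_n$.
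\end{prop}

\begin{proof}
Compose paths from right to left. For a piecewise smooth path $\lambda$ from $y$ to $z$ in $S^n$, let $R(\lambda)\in\SO_{n+1}$ be the rotation which takes $y$ to $z$ and is parallel transport along $\lambda$ on $T_yS^n$. Then $R(\lambda\lambda')=R(\lambda)R(\lambda')$ and $R(g\lambda)=gR(\lambda)g^{-1}$. On loops at $\infty$, $R$ is the connecting map of the bundle $\SO_{n+1}\to S^n$. It gives a homomorphism
$$R_*:L=[X,\Omega S^n]\to[X,\SO_n],$$
which vanishes on classes that lift to $\Omega\SO_{n+1}$. Applying $F_x$ to the loop at $x$ defines an endomorphism $\Phi$ of $L$.

We claim that $R_*\Phi^\nu$ is trivial for some $\nu\geq0$. For $n=3,7$ the bundle has a section, and we take $\nu=0$. So suppose that $N$ is odd.

Replace $X$ by an equivalent finite complex, and let $L_s\subset L$ consist of the classes that are trivial on the $(s-1)$-skeleton. This is a finite filtration by normal subgroups, preserved by $\Phi$. The group $L_s/L_{s+1}$ is a subquotient of the cellular cochain group $C^s(X;\pi_{s+1}S^n)$, and $L$ is finitely generated and nilpotent \cite[Chapter X]{GW}. Over a single cell the family $F_x$ can be deformed to one based map of degree $N+1$. So $\Phi$ acts on $L_s/L_{s+1}$ through $\phi$.

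Let $r_y$ be the reflection in $y^\perp$. The map $y\mapsto r_yr_\infty$ lifts a based self-map of $S^n$ of degree $2$ to $\SO_{n+1}$. Hence $R_*$ vanishes on the image of the endomorphism of $L$ induced by that self-map. This endomorphism becomes an isomorphism on localising away from $2$, so its image contains a $2^e$-th power of each element of $L$, for some $e$; see \cite{HMR}. The image of $R_*$ is thus a finite $2$-group, say of exponent $2^r$.

Let $\bar L$ be the quotient of $L$ by the subgroup generated by all $2^r$-th powers. It is a finite $2$-group through which $R_*$ factors, and $\Phi$ descends to it. The quotients of the induced filtration of $\bar L$ are finite $2$-groups, and are subquotients of the cochain groups above. Since $N+1$ is even, $\phi$ is nilpotent on each of them. So a power of $\Phi$ is trivial on $\bar L$, which proves the claim.

For each $\sigma\in\Sigma_N$ we define a path $\lambda_\sigma(x)$ from $x_{\sigma(0)}$ to $x_0$, for all $x\in C$. If $\sigma(0)=0$ it is constant. Otherwise fix a letter $c\notin\{0,\sigma(0)\}$, and follow the shortest geodesics from $x_{\sigma(0)}$ to $-x_c$ and from $-x_c$ to $x_0$. These are unique because the points of $x$ are distinct. Put
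$$R_\sigma(x)=R\bigl(F_x^\nu\circ\lambda_\sigma(x)\bigr),\qquad f_\sigma(x)=R_\sigma(x)\,x\sigma.$$
The map $f_\sigma:C\to C$ is smooth, commutes with $\SO_{n+1}$, and preserves $x_0$. The map $x\mapsto R_\sigma(x)x$ has inverse $x\mapsto R_\sigma(x)^{-1}x$. So $f_\sigma$ restricts to a diffeomorphism of $X$, which is the standard one for $\sigma\in\Sigma_k$. By equivariance, and since $F_{x\sigma}=F_x$,
$$f_\tau(f_\sigma(x))=R_\sigma(x)R_\tau(x\sigma)\,x\sigma\tau=R\bigl(F_x^\nu\circ\ell(x)\bigr)\,f_{\sigma\tau}(x),$$
where $\ell(x)=\lambda_\sigma(x)\lambda_\tau(x\sigma)\lambda_{\sigma\tau}(x)^{-1}$ is a loop at $x_0$. By the claim, $x\mapsto R(F_x^\nu\circ\ell(x))$ is null-homotopic as a map $X\to\SO_n$. A null-homotopy gives $f_\tau\circ f_\sigma\simeq f_{\sigma\tau}$.
\end{proof}

Barratt, Jones and Mahowald \cite{BJM} related the divisibility of $w$ to the Kervaire invariant. By their work and that of Hill, Hopkins and Ravenel \cite[Theorem 1.5]{HHR}, for odd $n\geq3$ the element $w$ is not divisible by $2$ unless $n\in\{3,7,15,31,63,127\}$.

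\begin{thm}\label{main}
Let $n\geq2$ and $k\geq4$. If $\Conf_k(\R^n)$ has a hidden action up to homotopy, then $[\iota_n,\iota_n]$ is divisible by $k+1$. Unless $k$ is odd and $n\in\{15,31,63,127\}$, the following are equivalent:
\begin{enumerate}
\item $\Conf_k(\R^n)$ has a hidden action up to homotopy;
\item $[\iota_n,\iota_n]$ is divisible by $k+1$;
\item $n$ is odd and $k$ is even, or $n\in\{3,7\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{even} and \ref{obstruction} show that (1) implies (2) in all cases, and Proposition \ref{construction} shows that (3) implies (1). Suppose (2). Then $n$ is odd, since $k+1$ does not divide the Hopf invariant $\pm2$. If $k$ is also odd then $w$ is divisible by $2$. Outside the excluded cases this forces $n\in\{3,7\}$.
\end{proof}

The map $F_x$ also yields strict actions, once the primes dividing $N$ are treated separately. At those primes we use the groups $\Z/p^\infty\rtimes\Z/m$, which are discrete versions of those in Sullivan's construction of loop structures on $p$-complete spheres \cite{Sul}.

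\begin{thm}\label{strict}
Let $n=2m-1\geq3$. Let $B$ be the product of the primes $p$ which divide $k+1$ and are not congruent to $1$ modulo $m$. There is a $\Sigma_{k+1}$-space $W$ and a $\Sigma_k$-equivariant map $\Conf_k(\R^n)\to W$ which is a localisation away from $B$. In particular, this map is a weak equivalence if every prime factor of $k+1$ is $1$ modulo $m$.
\end{thm}

\begin{proof}
We first work away from $N$. Let $S'$ be a CW model of $S^n[\frac1N]$ containing $S^n$ as a subcomplex. The restriction $\Map(S',S')\to\Map(S^n,S')$ is a fibration and a weak equivalence. So the maps $F_x$ extend to maps $F'_x:S'\to S'$, depending continuously on the point of the manifold $C/\Sigma_N$ represented by $x$. Consider the space of homotopy fixed points
$$E=\{(x,y,\lambda): x\in C,\ y\in S',\ \lambda\text{ a path from }y\text{ to }F'_x(y)\}.$$
The group $\Sigma_N$ acts on $E$ through the first coordinate, and the projection $\mu:E\to S'$ is invariant.

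The projection $E\to C$ is a fibration. Its fibre over $x$ in turn fibres over $S'$, with fibre $\Omega S'$ and boundary map $\pm(1-\phi)$ on $\pi_*S'$. On $\pi_nS'$ and on odd torsion, $1-\phi$ is multiplication by $-N$. There is $2$-torsion only if $N$ is odd, and then $\phi$ is nilpotent on it in each degree. So $1-\phi$ is invertible, and $E\to C$ has weakly contractible fibres.

Since $F'_x(x_0)=x_0$, the constant path at $x_0$ gives a $\Sigma_k$-equivariant section $C\to E$. It is a weak equivalence, and its composite with $\mu$ is $x\mapsto x_0$. Let $X'$ be the homotopy fibre of $\mu$ over $\infty$. We obtain a $\Sigma_k$-map $X\to X'$ and a $\Sigma_N$-map $X'\to C$, whose composite is the inclusion. Moreover, there is a homotopy fibre sequence
$$X\to X'\to\mathrm{hofib}(S^n\to S').$$
The last space is simply connected, and its homotopy groups vanish after inverting $N$. So $X'$ is simply connected, and $X\to X'$ is an equivalence away from $N$.

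Now let $p$ divide $N$, with $p\equiv1$ modulo $m$. Choose $\zeta\in\Z_p^\times$ of order $m$. Let $T=\Z/p^\infty\subset U_1$ act on $\mathbb C^m$ by the diagonal matrices with entries $z,z^\zeta,\dots,z^{\zeta^{m-1}}$. The cyclic permutation of coordinates conjugates $z$ to $z^\zeta$. Together they generate a subgroup $G=T\rtimes\Z/m$ of $U_m\subset\SO_{n+1}$, which we give the discrete topology.

We have $H^*(BT;\F_p)=\F_p[t]$ with $t$ of degree $2$, and the Euler class of $\mathbb C^m$ is a unit times $t^m$. By the Gysin sequence, $ET\times_TS^n$ has mod $p$ cohomology $\F_p[t]/(t^m)$. A generator of $\Z/m$ multiplies $t$ by a primitive $m$-th root of unity in $\F_p$, so the only invariants are in degree $0$. Hence $EG\times_GS^n$ is $\F_p$-acyclic.

Put $Y_p=EG\times_GC$. This is a $\Sigma_N$-space, and a point of $EG$ gives a $\Sigma_N$-map $C\to Y_p$. Evaluation at $x_0$ makes $Y_p$ a bundle over $EG\times_GS^n$, with fibre $X$ and connected structure group $\SO_n$. By the Serre spectral sequence, $X\to Y_p$ is an isomorphism on mod $p$ homology.

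To assemble these spaces, pass to singular simplicial sets and use the functorial completions and localisations of Bousfield and Kan \cite{BK}. Let $\widehat Y$ be the product of the $p$-completions of the $Y_p$, over the primes just considered. A mod $p$ homology isomorphism induces an equivalence of $p$-completions. So $\widehat Y$ is simply connected, and $X\to\widehat Y$ identifies $\pi_s\widehat Y$ with $\prod_p\pi_sX\otimes\Z_p$. We have a $\Sigma_N$-map $X'\to C\to\widehat Y$. Define $W$ to be the homotopy pull-back of
$$X'[\tfrac1N]\longrightarrow\widehat Y[\tfrac1N]\longleftarrow\widehat Y.$$
By functoriality, $\Sigma_N$ acts on $W$ and the natural map $X\to W$ is $\Sigma_k$-equivariant. For every finitely generated abelian group $M$, the sequence
$$0\to M[\tfrac1B]\to M[\tfrac1N]\oplus\prod_pM\otimes\Z_p\to\prod_pM\otimes\Q_p\to0$$
is exact. Taking $M=\pi_sX$ in the Mayer--Vietoris sequence of the pull-back shows that $X\to W$ is localisation away from $B$. Finally, $\Sigma_k$ acts freely on the manifold $X$, so $X$ is equivariantly homotopy equivalent to the realisation of its singular set.
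\end{proof}

By Dirichlet's theorem, the last assertion of Theorem \ref{strict} applies to infinitely many $k$ in each odd dimension. Six points in $\R^5$ and four points in $\R^7$ are examples. In these cases the unordered configuration space is homotopy equivalent to a $(k+1)$-sheeted cover of a space with fundamental group $\Sigma_{k+1}$. The congruence condition is not always necessary, as the case $n=3$ shows, and we have not determined all the pairs $(n,k)$ which admit a strict action.

For $k\leq3$ the extension problem is trivial, because $\Sigma_{k+1}$ retracts onto $\Sigma_k$. The only cases left by Theorem \ref{main} are therefore those with $k\geq5$ odd and $n\in\{15,31,63,127\}$. There a hidden action up to homotopy would halve the Whitehead square, which is the strong form of the Kervaire invariant problem \cite{BJM}. We do not know whether divisibility by $k+1$ is sufficient in these cases.

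\end{document}
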